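# Sharp criteria for linearization stability of the Einstein–scalar field equations with localized sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurylev, Lassas and Uhlmann proved microlocal linearization stability for backgrounds with at least five scalar fields satisfying a pointwise nondegeneracy condition. Later work needs four. We replace these sufficient conditions by necessary and sufficient ones, valid for any potential and any number of scalar fields, including none. Microlocal linearization stability holds if and only if the background has no causal local symmetry. Full linearization stability holds in a connected open set if and only if the background has no symmetry there.

## 1. Introduction

### 1.1 The problem

Let $(M,\hat g)$ be a smooth, globally hyperbolic spacetime of dimension four. Let $t$ be a smooth temporal function whose level sets are spacelike Cauchy surfaces. Put $M_0=\{t<t_0\}$ and $M_+=\{0<t<t_0\}$.

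Fix $L\ge0$ and a potential $W\in C^\infty(\mathbb R^L)$. The source paper [KLU] has $W=\frac12m^2|\phi|^2$. For $u=(g,\phi)$ put
$$T(u)=\sum_\ell d\phi_\ell\otimes d\phi_\ell-\Big(\tfrac12|d\phi|_g^2+W(\phi)\Big)g,\qquad \mathcal E(u)=\big(\operatorname{Ein}(g)-T(u),\ \Box_g\phi-W'(\phi)\big).$$
The background $\hat u=(\hat g,\hat\phi)$ is smooth on $M$ and satisfies $\mathcal E(\hat u)=0$ on $M_0$. We study
$$\mathcal E(u)=F\ \text{ in }M_0,\qquad u=\hat u\ \text{ for }t<0. \tag{1.1}$$
By the Bianchi identity, $F=(F^1,F^2)$ must satisfy the conservation law
$$D_uF:=\operatorname{div}_gF^1+\sum_\ell F^2_\ell\,d\phi_\ell=0. \tag{1.2}$$
(The introduction of [KLU] has an extra factor $\frac12$ in the linearized law. The proof there uses the normalization (1.2).)

The *reduced system* is (1.1) with $\operatorname{Ein}$ replaced by its wave-gauge reduction $\operatorname{Ein}_{\hat g}$. A solution of the reduced system that satisfies (1.2) solves (1.1), because the gauge vector then solves a homogeneous wave equation with zero data [KLU, §2.1]. The same argument applies to the linearized equations.

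Write $D=D_{\hat u}$. For open $V\subset M_+$ and $s\in\mathbb N\cup\{\infty\}$, let $\mathcal S^s(V)$ be the space of $H^s$ sources $f$ that are compactly supported in $V$ and *conserved*, meaning $Df=0$.

**Definition.** A source $f\in\mathcal S^8(V)$ is *integrable in $V$* if there is a $C^1$ curve $[0,\varepsilon_0)\ni\varepsilon\mapsto u_\varepsilon\in C^3(M_0)$ of solutions of (1.1), with $u_0=\hat u$, whose sources $F_\varepsilon$ are supported in a fixed compact subset of $V$ and satisfy $\partial_\varepsilon F_\varepsilon|_{\varepsilon=0}=f$.

**Definition** (after [KLU]). An open set $U\subset M_+$ is *microlocally linearization stable* ($\mu$-LS) if the following holds. Take any:

- spacelike surface $Y\subset U$ and null covector $(y,\eta)\in N^*Y$;
- open neighbourhood $V\subset U$ of $y$ and conic neighbourhood $\mathcal W$ of $(y,\eta)$;
- symmetric tensor $c$ with $c(\eta^\sharp,\cdot)=0$, and $d\in\mathbb R^L$.

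Then for every sufficiently negative integer $n$ there is a classical conormal distribution $\tilde f\in I^n(Y)$, with wave front set in $\mathcal W$ and principal symbol $(c,d)$ at $(y,\eta)$, such that $\operatorname{Re}\tilde f$ belongs to $\mathcal S^8(V)$ and is integrable in $V$. Here $n$ is the order of the amplitude.

In [KLU] the families are in wave gauge and take values in $C^{13}$. They are called smooth in $\varepsilon$, and the proof there asserts $C^4$ dependence. Our families are in wave gauge and have any prescribed finite regularity in $\varepsilon$ and $x$ once $n$ is negative enough. Our nonexistence results hold for the weaker notion just defined.

### 1.2 Previously known results

The literature is quoted from memory.

- The main theorem of [KLU] gives $\mu$-LS under *Condition A*: $L\ge5$, and at every point five of the vectors $(d\hat\phi_\ell,\hat\phi_\ell)\in\mathbb R^5$ are independent.
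- The best later result I know is due to Kurylev, Lassas, Oksanen and Uhlmann [KLOU]; see also [UW]. It needs $L\ge4$ and four independent differentials $d\hat\phi_\ell$ throughout the source region. Then (1.2) can be solved algebraically for $F^2$. That construction is not tied to conormal sources, so I regard full stability under this rank-four condition as known.
- For source-free equations with compact Cauchy surfaces, the relation between Killing fields and quadratic obstructions is due to Fischer, Marsden, Moncrief and Arms [FM, Mo, AMM]. Hintz [H] characterized spatially compact solvability of the *linearized* vacuum equations with sources. These results concern different problems.

I know of no earlier criterion for the present problem that covers $L\le3$, and of no necessary and sufficient condition.

### 1.3 New results

A *symmetry* on an open set $V$ is a vector field $X$ on $V$ with $\mathcal L_X\hat g=0$ and $X\hat\phi=0$. It need not extend beyond $V$. Let $\mathfrak k(V)$ be the space of symmetries. "Causal" means nonzero and timelike or null.

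**Theorem 1 (full stability).** For connected open $V\subset M_+$, the following are equivalent.

(a) $\mathfrak k(V)=0$.

(b) Every $f\in\mathcal S^8(V)$ is integrable in $V$.

(c) Every $f\in\mathcal S^\infty(V)$ is integrable in $V$.

**Theorem 2 (microlocal stability).** For open $U\subset M_+$, the following are equivalent.

(a) No nonempty open subset of $U$ carries an everywhere causal symmetry.

(b) For every connected open $V\subset U$ and every $f\in\mathcal S^8(V)$, there is $f'\in\mathcal S^\infty(V)$ such that $f+f'$ is integrable in $V$.

(c) $U$ is $\mu$-LS.

Statement (b) prescribes all the singularities of the source, rather than one value of its principal symbol.

Both theorems rest on a third. Let $P$ be the linearization of $\mathcal E$ at $\hat u$, and put
$$\langle F,h\rangle_g=\int\Big(-\tfrac12g^{ja}g^{kb}F^1_{jk}h^1_{ab}+F^2\cdot h^2\Big)dV_g,\qquad \langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_{\hat g}.$$
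For $f\in\mathcal S^8(V)$, let $h$ solve $Ph=f$ with $h=0$ for $t<0$. Define $Q(f)\in\mathfrak k(V)^*$ by
$$Q(f)(X)=Q_X(f)=-\langle f,\mathcal L_Xh\rangle .$$
By Lemma 5 this does not depend on the choice of $h$. We write $Q(f,f')$ for the associated symmetric bilinear map.

**Theorem 3.** Let $V\subset M_+$ be connected and open, and let $f\in\mathcal S^s(V)$ with $8\le s\le\infty$.

(i) If $f$ is integrable in $V$, then $Q(f)=0$.

(ii) Suppose $Q(f)=0$ and $Q(f,\cdot):\mathcal S^\infty(V)\to\mathfrak k(V)^*$ is onto. Then $f$ is integrable in $V$, by a family that solves the reduced system and (1.2). The map $\varepsilon\mapsto(u_\varepsilon,F_\varepsilon)$ is $C^k$ with values in $C^r$ whenever $k,r\ge1$ and $k+r\le s-4$. In particular, it is jointly smooth if $f$ is smooth.

**Examples.**

1. If $d\hat\phi$ has rank four at *one* point of a connected $V$, every symmetry vanishes near that point, so $\mathfrak k(V)=0$. Thus our theorems contain the results under Condition A and under the rank-four condition.
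2. A timelike covector annihilates no causal vector. So *one* scalar field with timelike gradient on a dense subset of $U$ gives $\mu$-LS. A Friedmann solution with $\partial_t\hat\phi\ne0$ is therefore $\mu$-LS, although full stability fails in every $V$.
3. In the Schwarzschild–Kruskal vacuum, $U$ is $\mu$-LS exactly when $U\subset\{r<2m\}$. Local Killing fields preserve the Kretschmann scalar $48m^2/r^6$, whose gradient is timelike there. Every other open set meets the static region.
4. No nonempty open subset of Minkowski or de Sitter space is $\mu$-LS.

I do not decide integrability at degenerate zeros of $Q$; Theorems 1 and 2 do not need it. As in [KLU], no energy condition is imposed on the sources.

**Borrowed ideas.** The form $Q$ is an analogue of the Taub charges in [Mo] and of the canonical energy in [HW]. Solving underdetermined equations with compact support, modulo symmetries, is the idea behind gluing [CS, CD]. Bogovskii operators were used for this in [MOT]. Oscillatory corrections adjust charges in [CR, MOT]. Negative-energy wave packets where a Killing field is spacelike go back to Friedman [Fr].

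## 2. Linear theory and the obstruction

From now on $\nabla$, traces, $dV$ and index raising refer to $\hat g$. Put $K\xi=\mathcal L_\xi\hat u$. For compactly supported sources, integration by parts gives
$$\int(D_uF)(\xi)\,dV_g=\langle F,\mathcal L_\xi u\rangle_g,\qquad \int (Df)(\xi)\,dV=\langle f,K\xi\rangle. \tag{2.1}$$
The principal symbol of $K$ at $\eta\neq0$ is $b\mapsto i(\eta\otimes b+b\otimes\eta,0)$. It is injective, so the symbol of $D$ is surjective.

The functional $\langle\mathcal E(u),\cdot\rangle_g$ is the first variation of $\int(\frac12\mathrm{Scal}_g-\frac12|d\phi|^2_g-W)\,dV_g$. Since $\mathcal E(\hat u)=0$, the operator $P$ is symmetric for $\langle\cdot,\cdot\rangle$. Covariance and the Bianchi identity give $PK=0$ and $DP=0$.

Write $\bar k=k-\frac12(\operatorname{tr}k)\hat g$, and define
$$\mathsf Jh=(-\tfrac12\bar h^1,h^2),\qquad h\bullet k=\tfrac14\bar h^1_{ab}(k^1)^{ab}+h^2\cdot k^2 .$$
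The product $\bullet$ is symmetric, parallel and nondegenerate, and $\int h\bullet k\,dV=\langle\mathsf Jh,k\rangle$. Put
$$\zeta=D\mathsf J,\qquad \mathsf H=\mathsf J^{-1}P-2K\zeta,\qquad \mathsf H_1=-2\zeta K .$$

**Lemma 4.** We have $\mathsf H=\nabla^a\nabla_a+\mathsf C$ and $\mathsf H_1=\nabla^a\nabla_a+\mathsf C_1$, with $\mathsf C,\mathsf C_1$ of order zero. The operator $\mathsf H$ is symmetric for $\bullet$, and
$$\zeta\mathsf H=\mathsf H_1\zeta,\qquad \mathsf HK=K\mathsf H_1 .$$
All these operators commute with Lie derivatives along symmetries.

*Proof.* Let $h=(k,\psi)$, $Z=\operatorname{div}\bar k$, and $b=\sum_\ell(d\psi_\ell\otimes d\hat\phi_\ell+d\hat\phi_\ell\otimes d\psi_\ell)$. Then $-2\zeta h=Z-2\sum_\ell\psi_\ell\,d\hat\phi_\ell$. Modulo terms of order zero, the linearized Ricci tensor is $-\frac12\nabla^a\nabla_ak+\frac12\mathcal L_Z\hat g$. Hence, modulo such terms,
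$$\mathsf J^{-1}Ph\equiv(\nabla^a\nabla_ak-\mathcal L_Z\hat g+2b,\ \Box\psi-Z\hat\phi),\qquad -2K\zeta h\equiv(\mathcal L_Z\hat g-2b,\ Z\hat\phi).$$
Adding gives the form of $\mathsf H$. The form of $\mathsf H_1$ follows from $\operatorname{div}\overline{\mathcal L_\xi\hat g}=\nabla^a\nabla_a\xi+\operatorname{Ric}(\xi)$.

By (2.1), $\int\mathsf Hh\bullet h'\,dV=\langle Ph,h'\rangle-2\int\zeta h\cdot\zeta h'\,dV$, which is symmetric. The two identities follow from $DP=0$ and $PK=0$. The last claim holds because the operators are built naturally from $\hat u$. ∎

We use the standard theory of wave operators on globally hyperbolic manifolds [BGP]. Let $G^\pm$ be the retarded and advanced Green operators of $\mathsf{JH}$ on $M_0$. They map $L^2_{\rm comp}$ continuously to $H^1_{\rm loc}$, and $\langle f,G^+f'\rangle=\langle f',G^-f\rangle$.

If $Df=0$, then $\mathsf H_1\zeta G^\pm f=0$. Hence $\zeta G^\pm f=0$ and $PG^\pm f=f$. For arbitrary $f,f'\in L^2_{\rm comp}(V)$ define
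$$Q_X(f,f')=-\tfrac12\big(\langle f,\mathcal L_XG^+f'\rangle+\langle f',\mathcal L_XG^+f\rangle\big). \tag{2.2}$$
This form is $L^2$-bounded on sources supported in a fixed compact set. The next lemma shows that it agrees with the definition in §1.3.

**Lemma 5.** Let $f\in\mathcal S^8(V)$ and $X\in\mathfrak k(V)$. If $h\in C^3(M_0)$ vanishes for $t<0$ and $Ph=f$, then $\langle f,\mathcal L_Xh\rangle=-Q_X(f,f)$.

*Proof.* Solve $\mathsf H_1\xi=2\zeta h$ with $\xi=0$ for $t<0$. Then $\zeta(h+K\xi)=0$, so $\mathsf{JH}(h+K\xi)=f$ and $h+K\xi=G^+f$. Finally, $\langle f,\mathcal L_XK\xi\rangle=\langle f,K[X,\xi]\rangle=0$ by (2.1). ∎

**Proof of Theorem 3(i).** By (1.2), (2.1) and $\mathcal L_X\hat u=0$,
$$\langle F_\varepsilon,\mathcal L_X(u_\varepsilon-\hat u)\rangle_{g_\varepsilon}=0 .$$
Divide by $\varepsilon^2$, let $\varepsilon\to0$, and apply Lemma 5 to $h=\partial_\varepsilon u_\varepsilon|_{\varepsilon=0}$. ∎

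A *diamond* will mean the open domain of dependence of a small coordinate ball in a level set of $t$. Diamonds form a neighbourhood basis. Each is causally convex and globally hyperbolic, with its ball as a Cauchy surface. Its Green operators are the restrictions of $G^\pm$.

## 3. Solving the linear conservation law with fixed support

Let $V$ be connected and write $\mathfrak k=\mathfrak k(V)$. For a one-form $\omega$ compactly supported in $V$, define $\pi\omega\in\mathfrak k^*$ by $\pi\omega(X)=\int\omega(X)\,dV$. By (2.1), $\pi D=0$. Let $H^m_\Omega$ denote the $H^m$ sections supported in $\overline\Omega$.

**Lemma 6.** Every compact subset of $V$ lies in a smooth domain $\Omega\Subset V$ with the following property. There is one linear operator $R$, bounded $H^m_\Omega\to H^{m+1}_\Omega$ for all integers $m\ge0$, such that $DR\omega=\omega$ whenever $\pi\omega=0$.

*Proof.* Exhaust $V$ by connected smooth domains $\Omega_j\Subset V$. A Killing field on a connected set is determined by its 1-jet at a point. So the restriction maps $\mathfrak k(\Omega_{j+1})\to\mathfrak k(\Omega_j)$ are injections between finite-dimensional spaces, and they are eventually bijective. Take $\Omega=\Omega_j$ with $j$ large. Then restriction identifies $\mathfrak k$ with $\mathfrak k(\Omega)$.

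We use Bogovskii's operators [CM]. For a bounded convex open set $B\subset\mathbb R^4$ there are $\theta\in C_c^\infty(B)$ and operators $T_a$, bounded $H^m_B\to H^{m+1}_B$ for all $m\geq 0$, with $\partial_aT_aw=w-\theta\int w$. Given a vector $(w^j)$, put
$$A^j_{ab}=\tfrac12(T_aT_b+T_bT_a)w^j,\qquad \tau^{ij}=\partial_a\big(A^j_{ia}+A^i_{ja}-A^a_{ij}\big).$$
The tensor $\tau$ is symmetric, is supported in $\overline B$, and is one derivative smoother than $w$. Its divergence $\partial_i\tau^{ij}=\partial_i\partial_aA^j_{ia}$ equals $w^j$ up to a finite-rank smoothing operator.

Cover $\overline\Omega$ by finitely many charts in which $\Omega$ is a ball or a half-ball. In each chart, $D(\tau,0)^j=\partial_i\tau^{ij}$ up to terms of order zero. Splitting $\omega$ by a partition of unity, we obtain $R_0$ with $DR_0=I+S$, where both $R_0$ and $S$ map $H^m_\Omega\to H^{m+1}_\Omega$ for all $m$.

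Let $\mathcal H=\ker\pi\subset H^0_\Omega$. The operator $I+S$ preserves $\mathcal H$ and is Fredholm of index zero there.

The space $D(C_c^\infty(\Omega))$ is dense in $\mathcal H$. Indeed, an $L^2$ vector field annihilating it solves $K\xi=0$. It is smooth by ellipticity, so it belongs to $\mathfrak k$ and annihilates $\mathcal H$.

Hence $(I+S)\mathcal H$ has a complement in $\mathcal H$ contained in $D(C_c^\infty(\Omega))$. We can therefore choose a finite-rank operator $R_1$, with range in $C_c^\infty(\Omega)$, such that $D(R_0+R_1)=I+S_1$ is invertible on $\mathcal H$. Since $S_1$ gains a derivative, the inverse is bounded on each $\mathcal H\cap H^m_\Omega$.

Choose a projection $\Pi$ onto $\mathcal H$ such that $I-\Pi$ has range in $C_c^\infty(\Omega)$. Then $R=(R_0+R_1)(I+S_1)^{-1}\Pi$ has the required properties. ∎

In particular, $I-RD$ projects onto conserved sources. Applying it to mollifications shows that each $f\in\mathcal S^8(V)$ is an $H^8$ limit of elements of $\mathcal S^\infty(V)$ supported in a fixed compact set.

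## 4. The nonlinear construction: proof of Theorem 3(ii)

Choose a linear map $\iota:\mathfrak k^*\to\mathcal S^\infty(V)$ with $2Q(f,\iota a)=a$. Take $\Omega$ and $R$ from Lemma 6, with $\Omega$ containing the supports of $f$ and of all $\iota a$.

Let $H^m_+$ denote the $H^m(M_0)$ sections supported in $J^+(\overline\Omega)$. The set $J^+(\overline\Omega)\cap\{t\le t_0\}$ is compact. We write $\|\cdot\|_m$ for spacetime Sobolev norms.

### Step 1. Writing the source as a contravariant density

Let $\rho=dV_g/dV$. We seek the source in the form
$$F=\Theta_g\tau:=\rho^{-1}\big(g_{ja}g_{kb}(\tau^1)^{ab},\ \tau^2\big).$$
Let $C^j_{ab}$ be the difference of the Christoffel symbols of $g$ and $\hat g$, and let $g^{jk}$ denote the inverse of $g$. Since $C^a_{ab}=\partial_b\log\rho$,
$$\rho\,g^{jk}(D_uF)_k=\nabla_a(\tau^1)^{aj}+C^j_{ab}(\tau^1)^{ab}+\sum_\ell\tau^2_\ell\, g^{jk}\partial_k\phi_\ell . \tag{4.1}$$
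Put $u=\hat u+\varepsilon v$ and $\tau=\varepsilon\varphi$. The right side of (4.1), with its index lowered by $\hat g$, becomes
$$\varepsilon D\varphi+\varepsilon^2N(\varepsilon,v)\varphi. \tag{4.2}$$
Here $N$ is a matrix depending smoothly on $(x,\varepsilon,v,\nabla v)$. The nonlinear term contains no derivative of $\varphi$, so the fixed point map below gains a derivative.

### Step 2. Standard energy estimates

After trace reversal, the reduced system with source $\Theta_g\tau$ has the following form for $z=u-\hat u$:
$$g^{jk}\nabla_j\nabla_kz=\Phi(x,z,\nabla z)+\Xi(x,z)\tau,\qquad \Phi(x,0,0)=0, \tag{4.3}$$
with $\Phi$ and $\Xi$ smooth. We use two standard consequences of the energy method (see [Ri, Chs. 8–9]).

**(E1)** Let $m\ge4$. Suppose $\mathcal P=a^{jk}\nabla_j\nabla_k+b^j\nabla_j+c$ has coefficients bounded in $H^m$ near $J^+(\overline\Omega)$, with $a^{jk}$ scalar and uniformly close to $\hat g^{jk}$. Then $\|z\|_{m+1}\le C\|\mathcal Pz\|_m$ for $z\in H^{m+2}_+$.

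**(E2)** There is $\delta>0$ such that for $\tau\in H^6_\Omega$ with $\|\tau\|_6\le\delta$, equation (4.3) has a unique small solution $z\in H^7_+$. It satisfies $\|z\|_{m+1}\le C_m\|\tau\|_m$ for every $m\ge6$ for which the right side is finite.

To obtain these in spacetime norms, commute the equation with up to $m$ derivatives and use the product and Moser inequalities on $\{t<T\}$. For $e(T)=\|z\|^2_{H^{m+1}(t<T)}$, the energy inequality gives $e'\le C(e+\|\mathcal Pz\|_m^2)$ in the first case and $e'\le C(e+\|\tau\|_m^2)$ in the second. In the second case, $C$ depends only on $m$ as long as $\|z\|_{C^2}$ and $\|\tau\|_{C^0}$ are small. Gronwall's inequality, local existence and continuation then give (E2) for smooth $\tau$. Approximation using (E1) gives the general case. The support statement is finite speed of propagation.

Dividing (4.3) by $\varepsilon$ gives an equation $\mathcal G_1(\varepsilon,v,\varphi)=0$ that is smooth across $\varepsilon=0$. At $\varepsilon=0$ it is the linearized reduced system. For $\|\varphi-f\|_6\le1$ and $|\varepsilon|<\varepsilon_1$, with $\varepsilon_1$ small, its solution $v(\varepsilon,\varphi)$ satisfies
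$$\|v\|_{m+1}\le C_m\|\varphi\|_m\quad(m\ge6),\qquad \|v(\varepsilon,\varphi)-v(\varepsilon,\varphi')\|_6\le C\|\varphi-\varphi'\|_5. \tag{4.4}$$
The second bound is (E1) with $m=5$, applied to the difference.

### Step 3. A fixed point

For small $p=(\varepsilon,a)\in\mathbb R\times\mathfrak k^*$, consider
$$w=-\varepsilon R\big(N(\varepsilon,v(\varepsilon,\varphi))\varphi\big),\qquad \varphi=f+\iota a+w. \tag{4.5}$$
By (4.4), the map $\varphi\mapsto N\varphi$ is bounded and Lipschitz from the ball $\|\varphi-f\|_6\le1$ to $H^5_\Omega$. So for small $\varepsilon_1$, the right side of (4.5) is a contraction of $\{\|w\|_6\le\frac12\}\subset H^6_\Omega$. Let $w(p)$ be its fixed point and $v(p)$ the corresponding wave. Note that $w(0,a)=0$.

If $\varphi$ is bounded in $H^m$ with $6\le m\le s$, then $v$ is bounded in $H^{m+1}$ by (4.4), and so is $w$ by (4.5). By induction, $\mathbf y(p)=(v(p),w(p))$ is bounded in $\mathcal X_s$, where
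$$\mathcal X_m=H^{m+1}_+\times H^m_\Omega .$$
If $s=\infty$, this step and the next apply to every finite $s$, on one fixed neighbourhood of $p=0$.

### Step 4. Dependence on the parameters

The pair $\mathbf y(p)$ solves $\mathcal G(p,\mathbf y)=0$, where
$$\mathcal G(p,v,w)=\big(\mathcal G_1(\varepsilon,v,\varphi),\ w+\varepsilon R(N(\varepsilon,v)\varphi)\big).$$
For $4\le m\le s-1$, this is a smooth map of $(p,\mathbf y)$, with $\mathbf y\in\mathcal X_{m+1}$, into $\mathcal Y_m=H^m_+\times H^m_\Omega$. Its derivatives are bounded on bounded sets on which $\varepsilon v$ is uniformly small.

Let $\mathcal A$ be $\partial_{\mathbf y}\mathcal G$ at a solution, or its average over the segment between two solutions. If $\mathcal A(\dot v,\dot w)=(b_1,b_2)$, then (E1) and Lemma 6 give
$$\|\dot v\|_{m+1}\le C_m(\|b_1\|_m+\|\dot w\|_m),\qquad \|\dot w\|_m\le\|b_2\|_m+C_m\varepsilon_1(\|\dot v\|_m+\|\dot w\|_{m-1}).$$
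For $m=4$, decrease $\varepsilon_1$ once and absorb the last term. For larger $m$, that term is controlled by the estimate for $m-1$. Thus
$$\|\dot{\mathbf y}\|_{\mathcal X_m}\le C_m\|\mathcal A\dot{\mathbf y}\|_{\mathcal Y_m}\qquad(\dot{\mathbf y}\in\mathcal X_{m+1},\ 4\le m\le s-1). \tag{4.6}$$

Applied to differences of solutions, (4.6) shows that $\mathbf y$ is Lipschitz into $\mathcal X_{s-1}$. By Taylor's formula, its difference quotients $q_\delta$ in a direction $p_i$ satisfy
$$\mathcal A(p)q_\delta=-\partial_{p_i}\mathcal G+O(\delta)\quad\text{in }\mathcal Y_{s-2}.$$
By (4.6) they are locally uniformly Cauchy in $\mathcal X_{s-2}$. Hence $\mathbf y$ is $C^1$ into $\mathcal X_{s-2}$.

Now suppose $\mathbf y$ is $C^k$ into $\mathcal X_m$, with $k\ge1$ and $m\ge5$. For $|\alpha|=k$, differentiating the equation gives $\mathcal A(p)\partial^\alpha\mathbf y=b(p)$, where $b$ is $C^1$ into $\mathcal Y_{m-1}$ and $\mathcal A$ is $C^1$ into $\mathcal L(\mathcal X_m,\mathcal Y_{m-1})$. So the images under $\mathcal A(p)$ of the difference quotients of $\partial^\alpha\mathbf y$ converge locally uniformly in $\mathcal Y_{m-1}$. By (4.6), $\mathbf y$ is $C^{k+1}$ into $\mathcal X_{m-1}$. We conclude that
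$$\mathbf y\ \text{ is } C^k\text{ into }\mathcal X_{s-k-1}\qquad(1\le k\le s-5). \tag{4.7}$$

### Step 5. The finite-dimensional equation

Put $\Psi(\varepsilon,a)=\pi(N(\varepsilon,v)\varphi)\in\mathfrak k^*$, evaluated on the solution of (4.5). By (4.7), $\Psi$ is $C^{s-5}$.

At $\varepsilon=0$ the source $\varphi=f+\iota a$ is conserved, so $Pv=\varphi$. Keep this $v$ and $\varphi$ fixed, and apply (2.1) with $u=\hat u+\varepsilon v$, $F=\varepsilon\Theta_g\varphi$ and $\xi=X\in\mathfrak k$. By (4.2), the terms of order $\varepsilon^2$ give $\Psi(0,a)(X)=\langle\varphi,\mathcal L_Xv\rangle$. Lemma 5 now yields
$$\Psi(0,a)=-Q(f+\iota a)=-a-Q(\iota a).$$

The implicit function theorem gives a $C^{s-5}$ curve $a(\varepsilon)$ with $a(0)=0$ and $\Psi(\varepsilon,a(\varepsilon))=0$. Along this curve, Lemma 6 and (4.5) give
$$D\varphi=Dw=-\varepsilon N\varphi .$$
So (4.2) vanishes, which is the conservation law (1.2).

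Therefore $u_\varepsilon=\hat u+\varepsilon v$ and $F_\varepsilon=\varepsilon\Theta_{g_\varepsilon}\varphi$ solve the reduced system and (1.1). The sources are supported in $\overline\Omega$, and $\partial_\varepsilon F_\varepsilon|_{\varepsilon=0}=f$. The stated regularity follows from (4.7) and $H^{r+3}\subset C^r$. ∎

## 5. Wave packets and the existence statements

Let $V$ be connected. Let $\mathcal Q\subset\mathfrak k^*$ be the set of limits $\lim Q(f_j)$, taken over sequences $f_j\in\mathcal S^\infty(V)$ that have supports in a fixed compact subset of $V$ and tend weakly to zero in $L^2$.

**Lemma 7.** For each $y\in V$ and each future null vector $l$ at $y$, the functional $X\mapsto-\hat g(l,X(y))$ lies in the closure of $\mathcal Q$.

*Proof.* Take a small diamond $\mathcal O\Subset V$ over a ball $B$ centred at $y$. Solve $|dS|^2_{\hat g}=0$ on $\mathcal O$ with $\nabla S(y)=l$. The field $Z=\nabla S$ is future null and geodesic, and each of its integral curves in $\mathcal O$ crosses $B$ once.

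Choose orthonormal spacelike covector fields $e^1,e^2$ that annihilate $Z$ and are parallel along $Z$. Put $e=(e^1\otimes e^1-e^2\otimes e^2,0)$, so that $e\bullet e=\frac12$.

Let $\beta\not\equiv0$ solve $2Z\beta+(\Box S)\beta=0$, with $\beta|_B$ supported near $y$. Let $\kappa(t)$ increase smoothly from $0$ to $1$ in a short interval around $t(y)$. Then $(Z\kappa)\beta$ has compact support in $\mathcal O$, as close to $y$ as we wish. Put
$$h_\lambda=\lambda^{-1}\kappa\beta\sin(\lambda S)\,e,\qquad f^0_\lambda=2(Z\kappa)\beta\cos(\lambda S)\,\mathsf Je .$$

By Lemma 4, $\mathsf{JH}h_\lambda=f^0_\lambda+O(\lambda^{-1})$ in $L^2_{\rm loc}(\mathcal O)$. All terms are supported in the future of a fixed compact subset of $\mathcal O$. The energy estimate gives $G^+f^0_\lambda=h_\lambda+O(\lambda^{-1})$ in $H^1_{\rm loc}(\mathcal O)$. Since $\cos^2(\lambda S)\rightharpoonup\frac12$,
$$Q_X(f^0_\lambda)\to-\int\hat g(Z,X)\,d\mu,\qquad d\mu=\tfrac12\kappa(Z\kappa)\beta^2\,dV\ge0 .$$
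Scale $\beta$ so that $\mu$ has mass one.

The tensor part of $\mathsf Je$ annihilates $Z$, so $Df^0_\lambda$ is $\cos(\lambda S)$ times a fixed smooth one-form. It tends weakly to zero in $L^2$. By Lemma 6 and Rellich's theorem, $RDf^0_\lambda\to0$ strongly in $L^2$. Hence the sources $(I-RD)f^0_\lambda$ are smooth and conserved, tend weakly to zero, and give the same limit of $Q$. Finally, let the support of $\mu$ shrink to $y$. ∎

**Proof of Theorem 1.** Theorem 3(ii) gives (a)⇒(b), and (b)⇒(c) is trivial. If (c) holds, then $Q$ vanishes on $\mathcal S^\infty(V)$ by Theorem 3(i). By Lemma 7, every symmetry is then orthogonal to all null vectors, so it is zero. ∎

**Proof of Theorem 2, (a)⇒(b).** Suppose $X\in\mathfrak k(V)$ satisfies $q(X)\ge0$ for all $q\in\mathcal Q$. By Lemma 7, $\hat g(l,X)\le0$ for all future null vectors $l$. So $X$ is causal wherever it is nonzero, and (a) forces $X=0$.

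By separation, the convex cone generated by $\mathcal Q$ is dense in the finite-dimensional space $\mathfrak k^*$. It therefore equals $\mathfrak k^*$. Choose $q_1,\dots,q_J\in\mathcal Q$ whose nonnegative combinations fill $\mathfrak k^*$. Expressing $-Q(f)-\sum_i q_i$ as such a combination gives
$$Q(f)+\sum_i\bar b_i^{\,2}q_i=0\qquad\text{with all }\bar b_i\geq1 .$$

Let $(f_{i,j})_j$ be a sequence defining $q_i$. Weak convergence gives $Q(f,f_{i,j})\to0$. By choosing the terms for $i=1,\dots,J$ successively far out in their sequences, we can also arrange that $Q(f_{i,j},f_{i',j})\to0$ for $i\ne i'$. The quadratic polynomial maps
$$b\mapsto Q\Big(f+\sum_ib_if_{i,j}\Big)$$
then converge coefficientwise to $b\mapsto Q(f)+\sum_i b_i^2q_i$.

The limit vanishes at $\bar b$ and has surjective differential there. By the implicit function theorem, for large $j$ the $j$-th map also has a zero $b$ with surjective differential. Theorem 3(ii) applies to $f+f'$, where $f'=\sum_i b_if_{i,j}$. ∎

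**Proof of Theorem 2, (b)⇒(c).** Shrink $V$ so that it is connected and $Y\cap V$ is closed in it. Choose a classical $f_0\in I^n(Y)$, supported near $y$, with wave front set in $\mathcal W$ and principal symbol $(c,d)$ at $(y,\eta)$.

Since $D$ has surjective symbol, it has a classical pseudodifferential right parametrix $R'$ of order $-1$. Take its kernel so close to the diagonal that $f_1=f_0-R'Df_0$ is compactly supported in $V$. Then $f_1\in I^n(Y)$ has wave front set in $\mathcal W$, and $Df_1$ is smooth. The symbol of $f_1$ at $(y,\eta)$ is still $(c,d)$, because $c(\eta^\sharp,\cdot)=0$.

By Lemma 6, $f_2=f_1-RDf_1$ is conserved and differs from $f_1$ by a smooth section. It lies in $H^s$ for $s<-n-1$. Apply (b) to $\operatorname{Re}f_2$ and put $\tilde f=f_2+f'$. The smooth corrections change neither the principal symbol nor the wave front set. ∎

Under (a) the family comes from Theorem 3(ii). For $k\geq1$ and $r\geq 3$, it is therefore $C^k$ with values in $C^r$ as soon as $n\le-(k+r+6)$.

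## 6. Causal symmetries destroy microlocal stability

**Proposition 8.** Let $X$ be an everywhere causal symmetry on a nonempty open set $\mathcal O\subset M_+$. After possibly replacing $X$ by $-X$, there is a diamond $V_1\subset\mathcal O$ such that $Q_X\ge0$ on $\mathcal S^8(V_1)$.

We show that $Q_X$ is a gauge-invariant energy with only finitely many negative directions on a small ball. It must then be nonnegative on one of many disjoint smaller balls.

*Proof.* Shrinking $\mathcal O$ and changing the sign of $X$, we may assume that $X$ is future directed, and either timelike everywhere or null everywhere. We may also assume that $\mathcal O$ is a diamond over a ball $B_{r_0}$ in a level set $\Sigma$ of $t$, with Gaussian coordinates
$$\hat g=-(dx^0)^2+\gamma_{ij}dx^idx^j,\qquad \Sigma=\{x^0=0\}.$$
In this proof $i,j$ are spatial indices.

On $\Sigma$ write $X=\alpha(\partial_0+\beta)$, with $\alpha>0$ and $\beta$ tangent to $\Sigma$. Write
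$$\gamma^{-1}-\beta\otimes\beta=\sum_A e_A\otimes e_A$$
with smooth independent tangent fields $e_A$. There are three of them in the timelike case. In the null case there are two, and they are orthonormal and orthogonal to $\beta$.

In the null case there is also a smooth one-form $\omega$ with
$$\nabla_aX_b=X_a\omega_b-\omega_aX_b. \tag{6.1}$$
Indeed, since $|X|^2=0$, the two-form $\nabla X$ annihilates $X$. So it equals $X^\flat\wedge\omega+b\,e_1^\flat\wedge e_2^\flat$ with $\omega\in\operatorname{span}(e_1^\flat,e_2^\flat)$. The field equations give $\operatorname{Ric}(X,X)=|X\hat\phi|^2+W\hat g(X,X)=0$. Hence
$$0=\tfrac12\Box|X|^2=\nabla_aX_b\nabla^aX^b-\operatorname{Ric}(X,X)=2b^2 .$$

**Step 1. The energy.** Put $G=G^+-G^-$. On $\mathcal O$, the operator $\mathcal L_X$ is skew for $\langle\cdot,\cdot\rangle$, and it commutes with $G^\pm$ by uniqueness of Green operators. So for sources in $\mathcal O$, formula (2.2) becomes
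$$Q_X(f',f)=-\tfrac12\langle f',\mathcal L_XGf\rangle. \tag{6.2}$$
If $f\in C_c^\infty(\mathcal O)$ and $\mathsf Hk=0$ on $\mathcal O$, Green's formula gives
$$\langle f,k\rangle=\sigma(Gf,k),\qquad \sigma(h,k):=\int_\Sigma(h\bullet\nabla_0k-\nabla_0h\bullet k). \tag{6.3}$$

For a ball $B\subset B_{r_0}$, let $\mathcal Z(B)$ be the space of smooth solutions of $\mathsf Hh=0$, $\zeta h=0$ on $\mathcal O$ whose Cauchy data are compactly supported in $B$. Put
$$E(h)=-\tfrac12\sigma(h,\mathcal L_Xh).$$
If $f$ is smooth, conserved and compactly supported in the diamond over $B$, then $Gf\in\mathcal Z(B)$ and $Q_X(f)=E(Gf)$.

Suppose $\mathsf H_1\xi=0$ and $\xi$ has smooth, compactly supported Cauchy data. Then $K\xi\in\mathcal Z(B_{r_0})$. Also, $\xi$ is the image of some $\theta\in C_c^\infty(\mathcal O)$ under the retarded-minus-advanced operator of $\mathsf H_1$ [BGP, Thm. 3.4.7], so $K\xi=G\mathsf JK\theta$. For $k\in\mathcal Z(B_{r_0})$, (6.3) and (2.1) give
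$$\sigma(K\xi,k)=\int(\zeta k)(\theta)\,dV=0 .$$
The same holds for $\mathcal L_XK\xi=K[X,\xi]$. Therefore
$$E(h+K\xi)=E(h)\qquad(h\in\mathcal Z(B_{r_0})). \tag{6.4}$$

To compute $E$, let $Z^a=h\bullet\nabla^ah$. Then $\operatorname{div}Z=\nabla^ah\bullet\nabla_ah-h\bullet\mathsf Ch$. The vector field $\mathcal L_XZ-(\operatorname{div}Z)X$ is the divergence of $X\wedge Z$, so its flux through $\Sigma$ is zero. This gives
$$E(h)=\int_\Sigma\Big(\nabla_0h\bullet\mathcal L_Xh+\frac\alpha2\operatorname{div}Z\Big).$$
Write $\mathcal L_X=\nabla_X+\mathsf A$, where $\mathsf A$ is the algebraic action of $\nabla X$. Then
$$E(h)=\int_\Sigma\Big(\frac1{2\alpha}\nabla_Xh\bullet\nabla_Xh+\frac\alpha2\sum_A\nabla_{e_A}h\bullet\nabla_{e_A}h+\nabla_0h\bullet\mathsf Ah-\frac\alpha2h\bullet\mathsf Ch\Big). \tag{6.5}$$

**Step 2. A lower bound on small balls.** Let $h\in\mathcal Z(B_r)$. We use the following notation:

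- $h_{\mu\nu}$ are the components of $h^1$, and $\partial h$ includes time derivatives.
- $\|\cdot\|$ is the $L^2(B_r)$ norm of coordinate components.
- $\|\cdot\|_{-1}$ is the norm dual to the gradient norm on $H^1_0(B_r)$.
- $\operatorname{lin}(\cdots)$ denotes a linear expression with smooth coefficients.

Constants $c,C>0$ are independent of $h$ and of small $r$. Put
$$\mathcal N(h)=\|\nabla_Xh\|+\sum_A\|\nabla_{e_A}h\|,\qquad \mathcal B(h)=\sum_{\mu,\nu}\|\partial_\nu h_{0\mu}\| .$$
We claim that for small $r$,
$$E(h)\ge c\,\mathcal N(h)^2-C\,\mathcal B(h)^2. \tag{6.6}$$

Poincaré's inequality along $e_1$ gives $\|h\|\le Cr(\mathcal N+\|h\|)$. Moreover $\partial_0h=\alpha^{-1}\nabla_Xh-\beta^i\partial_ih+\operatorname{lin}(h)$, and $\|\cdot\|_{-1}\le Cr\|\cdot\|$. So for small $r$,
$$\|h\|+\|\partial h\|_{-1}\le Cr\,\mathcal N. \tag{6.7}$$

Next we estimate $\vartheta=\operatorname{tr}h^1$. The condition $\zeta h=0$ reads
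$$\operatorname{div}h^1=\tfrac12d\vartheta+\operatorname{lin}(h). \tag{6.8}$$
Its time component is
$$\partial_0\big(\tfrac12\vartheta+h_{00}\big)=\gamma^{ij}\partial_ih_{0j}+\operatorname{lin}(h).$$
Thus $\|\partial_0\vartheta\|\le C(\mathcal B+\|h\|)$. Differentiate this identity in $x^0$, and use $\mathsf Hh=0$ to replace $\partial_0^2$ on the left. This gives
$$\partial_i\big(\gamma^{ij}\partial_j(\tfrac12\vartheta+h_{00})\big)=\gamma^{ij}\partial_i\partial_0h_{0j}+\operatorname{lin}(h,\partial h).$$
By (6.7), the right side has $\|\cdot\|_{-1}$ norm at most $C(\mathcal B+r\mathcal N)$. Testing against $\frac12\vartheta+h_{00}$ bounds the spatial derivatives of $\vartheta$. Altogether,
$$\|\partial\vartheta\|\le C(\mathcal B+r\mathcal N). \tag{6.9}$$

The product $\bullet$ is positive definite on the subspace $\{k_{0\mu}=0,\ \operatorname{tr}k^1=0\}$. Hence, pointwise,
$$k\bullet k\ge c|k|^2-C\Big(\sum_\mu|k_{0\mu}|^2+|\operatorname{tr}k^1|^2\Big).$$
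By (6.7) and (6.9), the first two terms of (6.5) therefore contribute at least $c\mathcal N^2-C(\mathcal B+r\mathcal N)^2$. The last term is $O(r^2\mathcal N^2)$. To obtain (6.6), it remains to prove
$$\Big|\int_\Sigma\nabla_0h\bullet\mathsf Ah\Big|\le C\|h\|(\mathcal N+\mathcal B). \tag{6.10}$$

In the timelike case this is immediate, since $\mathcal N$ controls all of $\nabla h$. In the null case, (6.1) gives
$$2\,\nabla_0h\bullet\mathsf Ah=(\nabla_0h^1)(X,\cdot)\cdot h^1(\omega^\sharp,\cdot)-(\nabla_0h^1)(\omega^\sharp,\cdot)\cdot h^1(X,\cdot). \tag{6.11}$$
Write (6.8) in the null frame $X$, $\underline X=\partial_0-\beta$, $e_1$, $e_2$. It expresses $(\nabla_{\underline X}h^1)(X,\cdot)$ in terms of $\nabla_Xh$, $\nabla_{e_A}h$, $d\vartheta$ and $h$. Consequently
$$\|(\nabla_\mu h^1)(X,\cdot)\|\le C(\mathcal N+\mathcal B)\quad\text{for every }\mu .$$
This bounds the first term of (6.11). In the second term, write $\nabla_0=\alpha^{-1}\nabla_X-\nabla_\beta$. The $\nabla_X$ part is controlled by $\mathcal N$. In the $\nabla_\beta$ part, integrate by parts on $\Sigma$. The derivative then falls on $h^1(X,\cdot)$ or on smooth coefficients. This proves (6.10), and hence (6.6).

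**Step 3. Making $\mathcal B$ small by a change of gauge.** Let $h\in\mathcal Z(B_{r/4})$. Given $\theta=(\theta_\mu)\in C_c^\infty(B_r)$, let $\xi[h,\theta]$ solve $\mathsf H_1\xi=0$ with $\xi|_\Sigma=\theta$, and with $\partial_0\xi|_\Sigma$ determined by requiring $(h+K\xi)_{0\mu}=0$ on $\Sigma$. Explicitly,
$$\partial_0\xi_0=-\tfrac12h_{00}+\operatorname{lin}(\theta),\qquad \partial_0\xi_i=-h_{0i}-\partial_i\theta_0+\operatorname{lin}(\theta). \tag{6.12}$$
Using the wave equation to eliminate $\partial_0^2\xi$, we find on $\Sigma$
$$\partial_0(h+K\xi)_{0\mu}=(1+\delta_{0\mu})\,(\Lambda\theta-\varrho[h])_\mu .$$
Here $\Lambda$ is $\gamma^{ij}\partial_i\partial_j$ plus matrix terms of lower order, and it does not depend on $h$ or $r$. The term $\varrho[h]$ is linear in $h$ and supported in $B_{r/4}$.

Now fix $r$ so small that (6.6) and (6.7) hold and $-\Lambda$ is coercive on $H^1_0(B_r)$. From here on, constants may depend on $r$.

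Let $\theta\in H^1_0(B_r)$ be the smooth solution of $\Lambda\theta=\varrho[h]$. Choose $\chi\in C_c^\infty(B_r)$ equal to one on $B_{3r/4}$, and put
$$h'=h+K\xi[h,\chi\theta]\in\mathcal Z(B_r).$$
On $\Sigma$ we have $h'_{0\mu}=0$ and $\partial_0h'_{0\mu}=(1+\delta_{0\mu})([\Lambda,\chi]\theta)_\mu$.

Let $\mathcal R=B_{3r/4}\setminus\overline B_{r/4}$. Choose a smooth $\chi_1$ that vanishes near $\overline B_{r/4}$ and equals one near the complement of $B_{3r/4}$. Then $\Lambda(\chi_1\theta)=[\Lambda,\chi_1]\theta$, and the commutator is a first-order operator supported in $\mathcal R$. Coercivity gives
$$\mathcal B(h')\le C\|\chi_1\theta\|_{H^1}\le C\|\theta\|_{L^2(\mathcal R)}. \tag{6.13}$$

Near $\mathcal R$ we have $h'=K\xi$. Using (6.12), we get on $\mathcal R$
$$2\partial_i\partial_j\theta_\mu=\partial_ih'_{j\mu}+\partial_jh'_{i\mu}-\partial_\mu h'_{ij}+\operatorname{lin}(\theta,\partial_x\theta).$$
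Nečas' inequality [Ne] states that $\|w\|_{L^2}\le C(\|w\|_{H^{-1}}+\|\partial_xw\|_{H^{-1}})$ on a bounded Lipschitz domain. Apply it on $\mathcal R$ to $w=\partial_j\theta_\mu$, and use (6.7). The result is
$$\|\theta\|_{H^1(\mathcal R)}\le C\big(\mathcal N(h')+\|\theta\|_{L^2(\mathcal R)}\big). \tag{6.14}$$

By Rellich's theorem, for each $\delta>0$ the inequality $\|\theta\|_{L^2(\mathcal R)}\le\delta\|\theta\|_{H^1(\mathcal R)}$ holds on a subspace of $H^1(\mathcal R)$ of finite codimension. The map $h\mapsto\theta|_{\mathcal R}$ is linear. So for small $\delta$, (6.13) and (6.14) give $\mathcal B(h')\le C\delta\,\mathcal N(h')$ for all $h$ in a subspace of $\mathcal Z(B_{r/4})$ of some finite codimension $p$. If $\delta$ is small enough, (6.4) and (6.6) give
$$E(h)=E(h')\ge0$$
on that subspace.

**Step 4. Conclusion.** Choose $p+1$ disjoint balls in $B_{r/4}$. Solutions with data in different balls are $E$-orthogonal. If each ball carried a solution with $E<0$, then $E$ would be negative definite on a space of dimension $p+1$, contradicting Step 3.

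So $E\ge0$ on $\mathcal Z(B)$ for one of these balls $B$. Let $V_1$ be the diamond over $B$. Then $Q_X\ge0$ on $\mathcal S^\infty(V_1)$ by Step 1, and on $\mathcal S^8(V_1)$ by the density noted after Lemma 6. ∎

**Proof of Theorem 2, (c)⇒(a).** Suppose (a) fails and (c) holds. Take $X$, $\Sigma$ and $V_1\subset U$ from Proposition 8.

Choose a coordinate plane $Y$ in the ball $\Sigma\cap V_1$, a point $y\in Y$, and a coordinate neighbourhood $V\Subset V_1$ of $y$. Since $X(y)$ is not tangent to $Y$, there is a null $\eta\in N_y^*Y$ with $\eta(X)\ne0$. Let $b_1,b_2$ be an orthonormal basis of $T_yY$. Put
$$c=b_1^\flat\otimes b_1^\flat-b_2^\flat\otimes b_2^\flat,\qquad d=0,$$
and choose $\mathcal W$ disjoint from $-\mathcal W$. By (c) there is a real conormal source $f$, integrable in $V_1$, whose principal symbol at $(y,\eta)$ is $\frac12(c,0)$.

Theorem 3(i) gives $Q_X(f)=0$. Since $Q_X\ge0$, the Cauchy–Schwarz inequality gives $Q_X(f',f)=0$ for all $f'\in\mathcal S^\infty(V_1)$. By (6.2), the field $k=\mathcal L_XGf$ annihilates $\mathcal S^\infty(V_1)$.

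Apply Lemma 6 in $V_1$ with $y\in\Omega$. For every $f''\in C_c^\infty(\Omega)$, the source $f''-RDf''$ is conserved, so $\langle f'',k\rangle=\langle RDf'',k\rangle$. By (2.1) this says that
$$k=K\xi\quad\text{on }\Omega,$$
where $\xi$ is the distribution $\omega\mapsto\langle R\omega,k\rangle$.

We now use the following theorem ([DH, §6.5]; for vector bundles, [IS]). The retarded-minus-advanced operator of a normally hyperbolic operator is a classical Fourier integral operator associated with the null bicharacteristic relation. On the diagonal, its principal symbol is a nonzero scalar multiple of the identity.

Null geodesics are not tangent to $Y$, and they meet $Y\subset\Sigma$ at most once. So the composition of this relation with $N^*Y$ is transversal and injective. Hence $Gf$ and $k$ are Lagrangian distributions on the flow-out of the null covectors in $N^*Y$. The principal symbol of $k$ at $(y,\eta)$ is a nonzero multiple of
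$$\eta(X)\,\mathsf J^{-1}(c,0)=-2\eta(X)\,(c,0).$$

On the other hand, $K$ has a left parametrix $K'$, and $k=K\xi$ implies $k=KK'k$ modulo smooth sections. So the symbol of $k$ lies in the range of the symbol of $K$. This forces $c=\eta\otimes b+b\otimes\eta$ for some $b$. Evaluating on $(b_1,b_1)$ gives $1=0$, a contradiction. ∎
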